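\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Tate}{\mathbf{T}}
\newcommand{\inj}{\mathbf{i}}
\newcommand{\Db}{\operatorname{D}^{\operatorname{b}}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\lf}{\operatorname{lf}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\soc}{\operatorname{soc}}
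\newcommand{\lk}{\operatorname{lk}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Buchweitz's theorem for fans of Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the toric analogue of Buchweitz's theorem on singularity categories from exterior algebras to tensor products of arbitrary connected graded Artinian Gorenstein algebras, with or without a differential. This answers a question of Brown--Erman. The equivalences we construct are indexed by complete simplicial fans, and they have an explicit inverse.
\end{abstract}
\maketitle

\section{Introduction}

We realize a family of Verdier quotients of derived categories as homotopy categories of free modules. The problem is as follows. Let $R$ be a graded Gorenstein algebra, $\cT$ a set of objects of $\Db(R)$, and $\Perf^{\cT}(R)$ the thick subcategory generated by their twists. When is $\Db(R)/\Perf^{\cT}(R)$ the homotopy category of locally finite, free differential $R$-modules that are exact with respect to $\cT$?

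The model is Buchweitz's theorem \cite[Theorem 4.4.1]{Buc}, which identifies $\Db(R)/\Perf(R)$ with the homotopy category of exact complexes of finitely generated projectives. Over an exterior algebra $E$, these complexes are the Tate resolutions of \cite{BGG,EFS}. Tate resolutions were extended to products of projective spaces in \cite{EES} and to toric varieties in \cite{BETate}. Brown--Erman recently proved a version of Buchweitz's theorem in that setting: $E$ is Koszul dual to the Cox ring of a projective toric variety, and $\cT$ consists of monomial quotients of $E$ determined by the irrelevant ideal \cite[Corollaries 1.5 and 4.25]{BEKoszul}. They ask whether it extends to more general Gorenstein rings or dg-algebras, and to more general sets of objects \cite[Question 1.6]{BEKoszul}.

We show that it does. An exterior algebra is a tensor product of copies of $\kk[e]/(e^2)$, one for each ray of the fan, and we allow each copy to be replaced by any connected graded Artinian Gorenstein dg-algebra. The proof in \cite{BEKoszul} passes through the Cox ring and sheaves on the toric variety. That route is closed to us, since the Koszul dual of a Gorenstein algebra is usually neither commutative nor Noetherian. We work over $R$ throughout, and we must address three issues:
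\begin{enumerate}
\item Which sets $\cT$ can give an equivalence?
\item Why should a finite dimensional module have a locally finite Tate resolution?
\item A free differential module may be unbounded in every direction of the grading group. Which finite part of it determines the rest?
\end{enumerate}

\subsection{The equivalence}
Let $\kk$ be any field. A \defi{Gorenstein factor} is a finite dimensional dg-algebra $Q\ne\kk$ with an additional \defi{weight} grading $Q=\bigoplus_{w\ge0}Q_w$, preserved by the differential, such that $Q_0=\kk$ and the left socle of the underlying algebra is one dimensional. Fix Gorenstein factors $R_1,\dots,R_n$, and set $R=R_1\otimes_\kk\cdots\otimes_\kk R_n$. For $\sigma\subseteq[n]$, we regard $R_\sigma=\bigotimes_{i\in\sigma}R_i$ as a quotient of $R$.

Let $A$ be a finitely generated abelian group, and write $\bar a$ for the image of $a\in A$ in $A_\RR=A\otimes\RR$. Choose $a_1,\dots,a_n\in A$ that span $A_\RR$ and are positive under some homomorphism $A\to\Z$. We grade $R$ by $A$, placing the weight $w$ part of $R_i$ in degree $wa_i$. Let $W\subseteq\RR^n$ be the space of linear relations among the $\bar a_i$, and let $u_1,\dots,u_n\in W^*$ be the coordinate functions.

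\begin{defn}\label{def:fan}
Let $\Delta$ be a simplicial complex on $[n]$. We require $\emptyset\in\Delta$, but singletons need not be faces. Consider the map
\[
\textstyle\bigcup_{\tau\in\Delta}\RR_{\ge0}^{\tau}\longrightarrow W^*,\qquad (c_i)\longmapsto\sum_i c_iu_i.
\]
We call $\Delta$ a \defi{fan} if this map is injective, and a \defi{complete fan} if it is bijective. For any $\Delta$, set $\cI_\Delta=\{R_P : P\text{ is a minimal nonface of }\Delta\}$.
\end{defn}

A free differential $R$-module $X$ is \defi{$\cT$-exact} if $\uHom_R(T,X)$ is exact for all $T\in\cT$, and \defi{locally finite} if $\dim_\kk X_a<\infty$ for all $a\in A$. Let $\K_\cT(R)$ be the homotopy category of $\cT$-exact free differential modules, and $\K^{\lf}_\cT(R)$ the full subcategory of objects homotopy equivalent to locally finite ones. For formal reasons, there is always a fully faithful Tate resolution functor $\Tate\colon\Db(R)/\Perf^\cT(R)\to\K_\cT(R)$ (Proposition~\ref{prop:tate}). The difficulty lies in identifying its image.

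\begin{thm}\label{thm:main}
Let $\Delta$ be a simplicial complex on $[n]$. The functor $\Tate$ gives an equivalence
\[
\Db(R)/\Perf^{\cI_\Delta}(R)\xrightarrow{\ \simeq\ }\K^{\lf}_{\cI_\Delta}(R)
\]
if and only if $\Delta$ is a complete fan.
\end{thm}

Taking $n=1$, $A=\Z$, and $\Delta=\{\emptyset\}$ recovers Buchweitz's theorem for connected graded Artinian Gorenstein algebras. Taking each $R_i$ to be an exterior algebra on one variable recovers \cite[Corollary 1.5]{BEKoszul}, now over any field and without projectivity. (Exactness is defined there using tensor products; the two definitions agree by Lemma~\ref{lem:tensor}.)

\begin{example}\label{ex:running}
Let $A=\Z^2$, with $a_1=a_3=(1,0)$, $a_2=(0,1)$, and $a_4=(1,1)$. Let $\Delta$ have minimal nonfaces $\{1,3\}$ and $\{2,4\}$; this is the fan of a Hirzebruch surface. Take
\[
R_1=\kk[x,y,z]/(xy,\,xz,\,yz,\,x^2-y^2,\,x^2-z^2),\qquad R_2=R_3=R_4=\kk[e]/(e^2),
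\]
with all variables in weight $1$ and homological degree $0$. Then $R$ is a commutative Gorenstein ring that is not a complete intersection. By Theorem~\ref{thm:main}, the quotient of $\Db(R)$ by the twists of $R_1\otimes R_3$ and $R_2\otimes R_4$ is the homotopy category of locally finite free complexes whose reductions to these two rings are exact.
\end{example}

\subsection{The inverse functor}
Our answer to (3) applies to a larger class of sets $\cT$. For $b\in A$ and $w\in\N^n$, consider the zonotope
\[
Z(b,w)=\bar b+\textstyle\sum_{i=1}^n[0,w_i]\,\bar a_i\subseteq A_\RR.
\]
Write a free differential module as $X=R\otimes_\kk V$, with $V$ a graded vector space. For $\theta\in A_\RR$, set
\begin{equation}\label{eqn:N}
N_\theta(X)=\bigoplus_{(b,w)\,:\,\theta\in Z(b,w)}R_w\otimes_\kk V_b,
\end{equation}
where $R_w=\bigotimes_i(R_i)_{w_i}$.

\begin{thm}\label{thm:inverse}
Let $\Delta$ be a fan, not necessarily complete, and let $\cT$ be any set of objects of $\Db(R)$ containing $\cI_\Delta$.
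\begin{enumerate}
\item If $X$ is free, locally finite, and $\cT$-exact, then $N_\theta(X)$ is a finite dimensional differential submodule of $X$, and $X\cong\Tate(N_\theta(X))$ in $\K_\cT(R)$, for every $\theta\in A_\RR$.
\item The functor $\Tate$ gives an equivalence $\Db(R)/\Perf^{\cT}(R)\simeq\K^{\lf}_{\cT}(R)$ if and only if the quotient is \defi{Ext-finite}, meaning that $\bigoplus_j\Hom(M,M'[j])$ is finite dimensional for all of its objects $M$ and $M'$.
\end{enumerate}
\end{thm}

We treat only Artinian algebras, and so our results do not contain Buchweitz's theorem for rings of positive Krull dimension.

Several of our techniques have antecedents. The formal setup follows Krause \cite{Kra} and Neeman \cite{Nee}. Over weighted projective stacks, Tate resolutions are recovered from finite submodules in \cite{BEWeighted}. For exterior algebras, the index set in \eqref{eqn:N} is closely related to Bondal's stratification of the real torus, as used in \cite{HHL,FH}. We prove Theorem~\ref{thm:inverse} by an algebraic form of the non-characteristic deformation argument of \cite[\S2.7]{KS}, and our answer to (2) parallels the computation of line bundle cohomology in \cite{EMS}.

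\subsection*{Overview of the paper}
We construct Tate resolutions for arbitrary $\cT$ in \S\ref{sec:dm}, and we prove Theorem~\ref{thm:inverse} in \S\ref{sec:finite}. In \S\ref{sec:fans}, we compute the Tate resolutions of the modules $R_\tau$ and deduce Theorem~\ref{thm:main}.

\subsection*{Notation}
Unadorned tensor products are over $\kk$ and follow the Koszul sign rule. Let $\m_i\subseteq R_i$ and $\m\subseteq R$ be the augmentation ideals, and let $s_i\ge1$ be the top weight of $R_i$; the socle of $R_i$ is $(R_i)_{s_i}$. For $w\in\Z^n$, set $\deg w=\sum_iw_ia_i$. Fix a homomorphism $\nu\colon A\to\Z$ with $\nu(a_i)>0$ for all $i$. For an $A$-graded module $M$, set $M_{\ge q}=\bigoplus_{\nu(a)\ge q}M_a$. We call $M$ \defi{bounded above} if $M_{\ge q}=0$ for $q\gg0$. A \defi{$\kk$-complex} is a complex of $A$-graded vector spaces.

\section{Differential $R$-modules and Tate resolutions}\label{sec:dm}

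A \defi{differential $R$-module} is an $A$-graded left dg-module whose differential preserves the $A$-degree. It is \defi{free} if its underlying graded module is free. Let $\K(R)$ be the homotopy category of free differential modules. We write $\uHom_R(M,X)$ for the complex spanned by homogeneous $R$-linear maps of all degrees, and $\soc X=\uHom_R(\kk,X)$.

The socle of $R$ is one dimensional, so $R$ is isomorphic to a twist of its $\kk$-dual. Consequently, a graded $R$-module is free if and only if it is injective, and $\uHom_R(-,X)$ preserves short exact sequences when $X$ is free.

\subsection{Negligible modules}
Let $\cT$ be a set of finite dimensional differential modules. We call a differential module $Y$ \defi{$\cT$-negligible} if $\uHom_R(Y,X)$ is exact for all $X\in\K_\cT(R)$. This property is preserved by twists, shifts, and direct sums.

\begin{lemma}\label{lem:negligible}
The following modules are $\cT$-negligible:
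\begin{enumerate}
\item any union of submodules $0=Y_0\subseteq Y_1\subseteq\cdots$ with each $Y_j/Y_{j-1}$ $\cT$-negligible;
\item $M\otimes C$, for a $\kk$-complex $C$, provided that $M$ is $\cT$-negligible or $C$ is exact;
\item any exact module that is bounded above.
\end{enumerate}
\end{lemma}

\begin{proof}
In each degree, $\uHom_R(\bigcup_jY_j,X)$ is the limit of the complexes $\uHom_R(Y_j,X)$. These are exact, and the transition maps are surjective, which gives (1). Part (2) holds because $C$ is the direct sum of its homology and a contractible complex. For (3), the submodules $Y_{\ge q}$ form a filtration as in (1) whose subquotients are exact $\kk$-complexes annihilated by $\m$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Every $X\in\K(R)$ is homotopy equivalent to a free differential module whose socle has zero differential. In particular, $X$ is contractible if and only if $\soc X$ is exact, and $X$ is homotopy equivalent to a locally finite free module if and only if $H(\soc X)$ is locally finite.
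\end{lemma}

\begin{proof}
Write $\soc X=H\oplus C$, where $H$ has zero differential and $C$ is contractible. As $C$ is contractible, the projection $\soc X\to C$ extends to a map of $\kk$-complexes $X\to C$. Its adjoint $f\colon X\to\uHom_\kk(R,C)$ is a morphism to a contractible free module with socle $C$. Forgetting differentials, $f$ maps an injective hull of $C$ in $X$ isomorphically onto the target. Thus $f$ is a split surjection of graded modules, $\ker f$ is free with socle $H$, and $\ker f\to X$ is a homotopy equivalence. The last assertions follow because $\ker f$ is a twist of $R\otimes H$ as a graded module.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $\sigma\subseteq[n]$.
\begin{enumerate}
\item For $X\in\K(R)$, the complexes $\uHom_R(R_\sigma,X)$ and $R_\sigma\otimes_RX$ agree up to twist and shift.
\item If $\cI_\Delta\subseteq\cT$ and $\sigma\notin\Delta$, then $R_\sigma$ is $\cT$-negligible, and $R_\sigma\otimes_RX$ is exact for all $X\in\K_\cT(R)$.
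\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the product of socle generators of the $R_i$ for $i\notin\sigma$. It spans its weight space, so it is a cycle. The elements of $X$ annihilated by $\m_i$ for all $i\notin\sigma$ are those of $zX$, and multiplication by $z$ identifies $R_\sigma\otimes_RX$ with $zX$. This proves (1). For (2), choose a minimal nonface $P\subseteq\sigma$. Filtering $R_\sigma=R_P\otimes R_{\sigma\setminus P}$ by the total weight of the second factor, we see from Lemma~\ref{lem:negligible} that $R_\sigma$ is negligible. Now apply (1).
\end{proof}

\subsection{Tate resolutions}
For a finite dimensional differential module $M$, let $\inj M$ be the graded $\kk$-dual of the reduced bar resolution of the right module $M^*$. Then $\inj M$ is free and K-injective, $M\to\inj M$ is a quasi-isomorphism, and each $(\inj M)_{\ge q}$ is finite dimensional.

Let $\Db(R)$ be the full subcategory of the derived category given by modules with finite dimensional homology. It is idempotent complete. Filtering by $\nu$ shows that it is generated by the twists of $\kk$ under shifts and cones. Each of its objects is isomorphic to a finite dimensional module, and we always choose such representatives. Indeed, a morphism $M'\to M$ between finite dimensional modules is represented by a map $M'\to(\inj M)_{\ge q}$ with $q\ll0$, whose cone is again finite dimensional.

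\begin{defn}
A \defi{Tate resolution} of $M\in\Db(R)$ with respect to $\cT$ is a morphism $M\to X$, with $X\in\K_\cT(R)$, such that $\uHom_R(X,X')\to\uHom_R(M,X')$ is a quasi-isomorphism for all $X'\in\K_\cT(R)$.
\end{defn}

By Yoneda's Lemma, $X$ is unique up to homotopy equivalence, and we denote it by $\Tate(M)$. The last condition in the definition holds if the cone of $M\to X$ is $\cT$-negligible, or if the map is injective with $\cT$-negligible cokernel.

\begin{prop}\label{prop:tate}
Tate resolutions exist, they are compact in $\K_\cT(R)$, and they define a fully faithful exact functor $\Tate\colon\Db(R)/\Perf^\cT(R)\to\K_\cT(R)$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\Tate$ takes values in $\K_\cT^{\lf}(R)$;
\item $\Tate(\kk)\in\K_\cT^{\lf}(R)$;
\item $\Db(R)/\Perf^\cT(R)$ is Ext-finite.
\end{enumerate}
\end{prop}

\begin{proof}
Applying Lemma~\ref{lem:negligible}(3) with $\cT=\emptyset$ shows that $\uHom_R(\inj M,X)\to\uHom_R(M,X)$ is a quasi-isomorphism for all $X\in\K(R)$. Hence $\inj M$ is compact, and the twists of $\inj\kk$ generate $\K(R)$ by Lemma~\ref{lem:minimal}. The functor $\inj$ is fully faithful by K-injectivity. Since $\Db(R)$ is idempotent complete, $\inj$ identifies it with the category of compact objects of $\K(R)$.

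We now use Neeman's theorem \cite[Lemma 1.7 and Theorem 2.1]{Nee}. It states that, if $\mathcal S$ is a shift-closed set of compact objects in a compactly generated triangulated category $\mathcal K$, then the inclusion $\mathcal S^\perp\subseteq\mathcal K$ has a left adjoint $L$, which preserves compactness and induces a fully faithful functor $\mathcal K^c/\operatorname{thick}(\mathcal S)\to\mathcal S^\perp$. Let $\mathcal S$ consist of the twists and shifts of the $\inj T$ for $T\in\cT$. Then $\mathcal S^\perp=\K_\cT(R)$, and $M\to L\inj M$ is a Tate resolution. This proves the first assertion.

By full faithfulness, $H(\soc\Tate(M))_a\cong\bigoplus_j\Hom(\kk(-a),M[j])$, with morphisms taken in the quotient. The equivalence of (1)--(3) follows from Lemma~\ref{lem:minimal}, since the twists of $\kk$ generate $\Db(R)$ under shifts and cones.
\end{proof}

\section{Recovering a Tate resolution from a finite piece}\label{sec:finite}

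The fan hypothesis enters the proof of Theorem~\ref{thm:inverse} only through the following observation. For a linear function $\lambda\colon A_\RR\to\RR$, let $P_+$, $P_0$, and $P_-$ be the sets of indices $i$ for which $\lambda(\bar a_i)$ is positive, zero, and negative, respectively.

\begin{lemma}\label{lem:separated}
If $\Delta$ is a fan and $\lambda\ne0$, then $P_+\notin\Delta$ or $P_-\notin\Delta$.
\end{lemma}

\begin{proof}
By the definition of $W$, we have $\sum_{i\in P_+}\lambda(\bar a_i)u_i=\sum_{i\in P_-}(-\lambda(\bar a_i))u_i$. The two coefficient vectors are distinct, because the $\bar a_i$ span $A_\RR$. They cannot both lie in the source of the injective map in Definition~\ref{def:fan}.
\end{proof}

The idea is now to sweep out $X$ using balls centered at $\theta$. Each new layer is free in the directions that point away from $\theta$, and it is built from a reduction of $X$ in the directions that point toward $\theta$. By Lemma~\ref{lem:separated}, one of these two features makes the layer negligible.

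\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Set $X(b,w)=R_w\otimes V_b$, where $0\le w_i\le s_i$ for all $i$. Since the differential $\partial$ of $X$ preserves $A$-degrees and that of $R$ preserves weights, we have
\begin{equation}\label{eqn:moves}
R_{w'}\cdot X(b,w)\subseteq X(b,w+w'),\qquad
\partial X(b,w)\subseteq\bigoplus_{w'\in\N^n}X(b-\deg w',w+w').
\end{equation}
Both operations can only enlarge the associated zonotope:
\begin{equation}\label{eqn:grow}
Z(b,w+w')=Z(b,w)+Z(0,w'),\qquad Z(b-\deg w',w+w')=Z(b,w)-Z(0,w').
\end{equation}
Fix an inner product on $A_\RR$. For $t\ge0$, let $X^t$ be the sum of the $X(b,w)$ for which $Z(b,w)$ has distance at most $t$ from $\theta$. By \eqref{eqn:moves} and \eqref{eqn:grow}, $X^t$ is a differential submodule. Only finitely many pairs $(b,w)$ contribute to it, so it is finite dimensional. In particular, this holds for $X^0=N_\theta(X)$.

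List the positive distances that occur as $t_1<t_2<\cdots$, and put $t_0=0$. By Lemma~\ref{lem:negligible}(1), part (1) will follow once we show that each $X^{t_j}/X^{t_{j-1}}$ is $\cT$-negligible.

Each zonotope has a unique point nearest to $\theta$, and two nested zonotopes at the same distance have the same nearest point. Therefore $X^{t_j}/X^{t_{j-1}}=\bigoplus_pY_p$ as differential modules, where $p$ ranges over points at distance $t_j$, and $Y_p$ is the sum of the $X(b,w)$ whose zonotope has nearest point $p$. Fix $p$, and let $\lambda=\langle p-\theta,-\rangle\ne0$. Decompose each weight as $w=w^++w^0+w^-$, according to the partition $[n]=P_+\sqcup P_0\sqcup P_-$.

The point $p$ is the nearest point of $Z(b,w)$ exactly when it lies on the face of $Z(b,w)$ where $\lambda$ is minimal. That face is $Z(b+\deg w^-,w^0)$, and so
\begin{equation}\label{eqn:Y}
Y_p=\bigoplus_{(b,w)\,:\,p\in Z(b+\deg w^-,\,w^0)}X(b,w).
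\end{equation}
Notice that $w^+$ is unconstrained. For small $\varepsilon>0$, the points $p+\varepsilon\bar a_i$ with $i\in P_-$ and $p-\varepsilon\bar a_i$ with $i\in P_+$ are closer to $\theta$ than $p$ is. It follows from \eqref{eqn:grow} that $\m_i$ annihilates $Y_p$ for $i\in P_-$, and that the components of $\partial$ in \eqref{eqn:moves} with $(w')^+\ne0$ vanish on $Y_p$.

Next, filter $Y_p$ by the submodules on which $\sum_{i\in P_0}w_i\ge q$, for $q\ge0$. This filtration is finite. On the associated graded module, $\m_i$ also acts by zero for $i\in P_0$, and the only surviving components of $\partial$ are those with $w'$ supported on $P_-$. These components preserve $w^+$, $w^0$, and $c=b+\deg w^-$. They consist of the differentials of $R_{P_+}$ and $R_{P_0}$ together with that of $R_{P_-}\otimes V=R_{P_-}\otimes_RX$. By \eqref{eqn:Y}, we obtain an isomorphism of differential $R$-modules
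\[
\operatorname{gr}Y_p\cong R_{P_+}\otimes C,\qquad\text{where}\quad
C=\bigoplus_{(c,w^0)\,:\,p\in Z(c,w^0)}(R_{P_0})_{w^0}\otimes(R_{P_-}\otimes_RX)_c,
\]
and $R$ acts through the factor $R_{P_+}$.

By Lemmas~\ref{lem:separated} and~\ref{lem:tensor}(2), either $R_{P_+}$ is $\cT$-negligible, or $R_{P_-}\otimes_RX$ is exact. In the second case, $C$ is exact. Either way, $Y_p$ is $\cT$-negligible by Lemma~\ref{lem:negligible}. This proves (1).

By (1), the essential image of $\Tate$ contains $\K^{\lf}_\cT(R)$. Part (2) now follows from Proposition~\ref{prop:tate}.
\end{proof}

\section{Local finiteness and complete fans}\label{sec:fans}

In this section, $\Delta$ is any simplicial complex on $[n]$, and Tate resolutions are taken with respect to $\cI_\Delta$.

\subsection{A single factor}
Let $F_i\to\kk$ be the reduced bar resolution over $R_i$, let $G_i=\inj\kk$ be its injective counterpart, and let $\varphi_i\colon F_i\to\kk\to G_i$ be the composite quasi-isomorphism. We grade these modules by weight, and we set
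\[
U_i^+=H(\soc F_i),\qquad U_i^-=H(\soc G_i).
\]
Both are finite dimensional in each weight. The complex $\soc F_i$ lies in weights at least $s_i\ge1$, while $G_i$ lies in weights at most $0$. In particular, $\varphi_i$ vanishes on socles.

\begin{lemma}\label{lem:nogaps}
Every real number $x\ge0$ is within $s_i+1$ of a weight of $U_i^+$, and every $x\le0$ is within $s_i$ of a weight of $U_i^-$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minimal}, the cone of $\varphi_i$ is homotopy equivalent to an exact, locally finite module $X=R_i\otimes V$ whose socle is $U_i^-\oplus U_i^+[1]$, with zero differential. It is not contractible, as $U_i^-$ is nonzero in weight $0$. Apply Theorem~\ref{thm:inverse}(1) to the single factor $R_i$, with $A=\Z$ and the fan $\{\emptyset\}$. It shows that $N_\theta(X)\ne0$ for all $\theta\in\RR$. Hence $V_b\ne0$ for some $b$ with $b\le\theta\le b+s_i$, and so $\soc X$ has a weight in $[\theta,\theta+s_i]$. Take $\theta=x+1$ or $\theta=x-s_i$.
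\end{proof}

\subsection{The Tate resolution of $R_\tau$}
Fix $\tau\in\Delta$. For $\sigma\subseteq[n]\setminus\tau$, let $\lk(\tau)|_\sigma$ be the complex of subsets $\rho\subseteq\sigma$ such that $\rho\cup\tau\in\Delta$, and set
\[
W_{\tau,\sigma}=\{m\in W : m_i=0\text{ for }i\in\tau,\ \ m_i\ge0\text{ for }i\in\sigma,\ \ m_i\le0\text{ otherwise}\}.
\]
Reduced cohomology has coefficients in $\kk$, with $\widetilde H^{-1}(\{\emptyset\})=\kk$.

\begin{prop}\label{prop:explicit}
Ignoring homological degrees, there is an isomorphism
\begin{equation}\label{eqn:socle}
H(\soc\Tate(R_\tau))\cong\bigoplus_{\sigma\subseteq[n]\setminus\tau}\widetilde H^*(\lk(\tau)|_\sigma)\otimes\soc R_\tau\otimes\bigotimes_{i\in\sigma}U_i^+\otimes\bigotimes_{i\notin\sigma\cup\tau}U_i^-.
\end{equation}
We have $\Tate(R_\tau)\in\K^{\lf}_{\cI_\Delta}(R)$ if and only if $\widetilde H^*(\lk(\tau)|_\sigma)=0$ for every $\sigma$ with $W_{\tau,\sigma}\ne0$.
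\end{prop}

\begin{proof}
For $\sigma\subseteq[n]\setminus\tau$, consider the free differential $R$-module
\[
C_\sigma=R_\tau\otimes\bigotimes_{i\in\sigma}F_i\otimes\bigotimes_{i\notin\sigma\cup\tau}G_i.
\]
The $\varphi_i$ induce commuting maps $C_\sigma\to C_{\sigma'}$ for $\sigma'\subseteq\sigma$. Let $\Pi$ be the set of minimal nonfaces of $\Delta$. For $J\subseteq\Pi$, put $\sigma(J)=(\bigcup_{P\in J}P)\setminus\tau$, and let
\[
X=\bigoplus_{J\subseteq\Pi}C_{\sigma(J)}[\,|J|\,]
\]
be the totalization of the cube $J\mapsto C_{\sigma(J)}$. We claim that $R_\tau\to C_\emptyset\subseteq X$ is a Tate resolution.

Fix $P\in\Pi$. The maps of the cube in the direction of $P$ are tensor products of identity maps and maps $\varphi_i$ with $i\in P$. The functor $R_P\otimes_R-$ does not change the factors indexed by $P$, so it carries these maps to quasi-isomorphisms. Thus $R_P\otimes_RX$ is exact, and $X$ is $\cI_\Delta$-exact by Lemma~\ref{lem:tensor}(1).

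The cone of $R_\tau\to C_\emptyset$ is exact and bounded above, hence negligible. Suppose $J\ne\emptyset$, and choose $P\in J$. Then $C_{\sigma(J)}=F\otimes C'$, where $F$ collects the factors indexed by $P$, each of which is $F_i$ or $R_i$. Filter $C'$ by the powers of $\m$, and then filter $F$ by bar length. The subquotients are tensor products of $R_P$ with $\kk$-complexes, so $C_{\sigma(J)}$ is negligible by Lemma~\ref{lem:negligible}. This proves the claim.

Since the $\varphi_i$ vanish on socles, $\soc X=\bigoplus_\sigma\Theta_\sigma\otimes\soc C_\sigma$, where $\Theta_\sigma$ is the complex with basis $\{J:\sigma(J)=\sigma\}$. Let $S=\kk[x_i:i\notin\tau]$. The monomials $\prod_{i\in P\setminus\tau}x_i$, for $P\in\Pi$, generate the Stanley--Reisner ideal $I$ of $\lk(\tau)$. The complex $\Theta_\sigma$ is the multidegree $\sigma$ part of their Taylor resolution tensored with $\kk$, so its homology is $\operatorname{Tor}^S_*(S/I,\kk)_\sigma$. Hochster's formula \cite[Corollary 5.12]{MS} states that $\operatorname{Tor}^S_j(S/I,\kk)_\sigma\cong\widetilde H^{|\sigma|-j-1}(\lk(\tau)|_\sigma)$. This gives \eqref{eqn:socle}.

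By Lemma~\ref{lem:minimal}, it remains to show that $U_\sigma=\bigotimes_{i\in\sigma}U_i^+\otimes\bigotimes_{i\notin\sigma\cup\tau}U_i^-$ is locally finite if and only if $W_{\tau,\sigma}=0$. The weights of $U_\sigma$ with a given $A$-degree lie in a polyhedron with recession cone $W_{\tau,\sigma}$. If this cone is zero, there are finitely many of them. Otherwise, the cone contains an integer vector $m\ne0$ with $\deg m=0$. By Lemma~\ref{lem:nogaps}, $U_\sigma$ has a weight within a fixed distance of $qm$ for every $q\ge0$. This yields infinitely many weights whose degrees lie in a finite subset of $A$.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, $\Delta$ is a $4$-cycle. For $\tau=\emptyset$, the sets contributing to \eqref{eqn:socle} are $\emptyset$, $\{1,3\}$, $\{2,4\}$, and $[4]$. The space $W$ is defined by $m_1+m_3+m_4=m_2+m_4=0$, and one checks that $W_{\emptyset,\sigma}=0$ in all four cases. In degree $(-1,-1)$, only $\sigma=\emptyset$ contributes, through the weights $-(1,1,0,0)$, $-(0,1,1,0)$, and $-(0,0,0,1)$. The dimension of $H(\soc\Tate(\kk))$ in this degree is therefore $3+1+1=5$.
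\end{example}

\subsection{Proof of the equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the following fact twice. Let $g$ be a function on a geometric simplicial complex that is linear on each simplex and nonzero at each vertex. Then $\{g>0\}$ deformation retracts, along straight lines, onto the subcomplex induced on the vertices where $g$ is positive.

Suppose $\Delta$ is a complete fan. By Theorem~\ref{thm:inverse} and Propositions~\ref{prop:tate} and~\ref{prop:explicit}, it suffices to show that $\Delta|_\sigma$ is contractible whenever there is a nonzero $m\in W_{\emptyset,\sigma}$. View $m$ as a linear function on $W^*$, so that $m(u_i)=m_i$. Let $f\colon W^*\to\RR$ be linear on each cone of the fan, with $f(u_i)=1$ for the vertices $i\in\sigma$ and $f(u_i)=-1$ for the other vertices of $\Delta$. For $q>0$, the function $g=qm+f$ has the same signs as $f$ at the vertices. Hence $\{g>0\}\subseteq W^*$ is homotopy equivalent to $\Delta|_\sigma$. Choose $y\in W^*$ with $m(y)=1$. As $f$ is Lipschitz, for $q\gg0$ the function $g$ increases with slope at least $1$ along every line in the direction $y$. Thus $\{g>0\}$ is the region above the graph of a continuous function on $\ker m$, and it is contractible.

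Conversely, suppose $\Tate$ gives the stated equivalence. We first show that $\{u_i\}_{i\in\tau}$ is linearly independent for each $\tau\in\Delta$. We may assume $\tau$ is a facet, in which case $\Tate(R_\tau)\ne0$ by \eqref{eqn:socle}. A linear relation among these $u_i$ corresponds to a nonzero linear function $\lambda$ on $A_\RR$ with $\lambda(\bar a_i)=0$ for all $i\notin\tau$. Such a $\lambda$ is constant on the degrees occurring in \eqref{eqn:socle}. Choose $b\in A$ with $\lambda(\bar b)\ne0$. Then $\bigoplus_{q\ge0}\Tate(R_\tau)(qb)$ lies in $\K^{\lf}_{\cI_\Delta}(R)$, by Lemma~\ref{lem:minimal}. But an infinite sum of nonzero objects is not compact, which contradicts Proposition~\ref{prop:tate}.

We now show, by descending induction on $\tau\in\Delta$, that the cone over $\lk(\tau)$ maps homeomorphically onto $V_\tau=W^*/\langle u_i:i\in\tau\rangle$. The case $\tau=\emptyset$ says that $\Delta$ is a complete fan. If $V_\tau=0$, then $\tau$ is a facet by linear independence, and the claim holds.

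Otherwise, linear independence gives a radial projection $\pi$ from $\lk(\tau)$ to the sphere of rays in $V_\tau$. For a nonempty face $\rho$ of $\lk(\tau)$, the inductive hypothesis for $\tau\cup\rho$ implies that the product of $\RR^\rho$ with the cone over $\lk(\tau\cup\rho)$ maps homeomorphically onto $V_\tau$. So $\pi$ is an open embedding on the open star of $\rho$. Being a local homeomorphism with compact source, $\pi$ is a covering map, possibly empty, over each component of the sphere.

Choose a nonzero $m\in W$ with $m_i=0$ for $i\in\tau$ and $m_i\ne0$ for every vertex $i$ of $\lk(\tau)$. Let $\sigma=\{i:m_i>0\}$. Then $m\in W_{\tau,\sigma}$, so $\lk(\tau)|_\sigma$ is nonempty and connected by Proposition~\ref{prop:explicit}. This complex is a deformation retract of the preimage under $\pi$ of the open hemisphere $\{m>0\}$. Therefore $\pi$ has one sheet over that hemisphere. The same holds for $-m$, and so $\pi$ is a homeomorphism.
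\end{proof}

\begin{example}
Keep the ring and grading of Example~\ref{ex:running}. The set $\{R\}$ corresponds to the boundary of the $3$-simplex, which is not a fan. Adjoining $R_1\otimes R_2$ to $\cI_\Delta$ deletes an edge of the $4$-cycle, leaving a fan that is not complete. The equivalence fails for both sets.
\end{example}

We close with a consequence of the formula for the inverse. Let $\ell$ be the largest integer such that $\m^\ell\ne0$, and let $r=\dim A_\RR$.

\begin{cor}
Let $\Delta$ be a complete fan. For very general $\theta\in A_\RR$, every object of $\Db(R)/\Perf^{\cI_\Delta}(R)$ can be built, using at most $\ell-r$ cones, from finite sums of shifts of the finitely many modules $\kk(-c)$ with $\bar c\in\theta+\sum_i[0,s_i]\,\bar a_i$. In particular, this category has Rouquier dimension at most $\ell-r$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:inverse}, every object is isomorphic to some $N=N_\theta(X)$, and the degrees of $N$ lie in the stated region. Choose $\theta$ outside the countably many zonotopes $Z(b,w)$ of dimension less than $r$. Each weight in \eqref{eqn:N} then has at least $r$ nonzero entries, so $N\subseteq\m^rX$ and $\m^{\ell-r+1}N=0$. Now filter $N$ by the powers of $\m$.
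\end{proof}

For an exterior algebra, $\ell-r$ is the dimension of the toric variety, in agreement with \cite{FH,HHL}.

\end{document}
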